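\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\W}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cl}{\overline}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Continuity without pseudoconvexity]{Continuity of the Lempert function and the Kobayashi metric without pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Lempert function and the Kobayashi metric are continuous on a generic bounded domain with smooth boundary in $\C^n$, pseudoconvex or not. We also find an open set of real analytic ring domains on which both are discontinuous.
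\end{abstract}

\maketitle

\section{Introduction}

The Lempert function $\ell_\W$ and the Kobayashi metric $\kappa_\W$ of a domain $\W$ are defined by extremal problems for analytic discs. They are always upper semicontinuous, and they are continuous when $\W$ is taut \cite{Royden}, \cite{JP}. A bounded domain with $C^1$ boundary is taut exactly when it is pseudoconvex \cite{KR}. Among the open questions of Nikolov and Thomas \cite[Section 1.3]{NT} is the possibility that, for such domains, continuity of $\ell_\W$ is also equivalent to pseudoconvexity.

We show that the two properties are not equivalent. In fact continuity is the typical behaviour, whatever the Levi form and the topology of the domain. We give $C^k(\C^n,\R)$ the topology of locally uniform convergence of the derivatives of order at most $k$.

\begin{thm}\label{generic}
Let $1\le k\le\infty$. There is a dense $G_\delta$ set $\mathcal R\subset C^k(\C^n,\R)$ with the following property. Let $\rho\in\mathcal R$, $c\in\R$, and let $\W$ be a bounded component of $\{\rho<c\}$ with $d\rho\ne0$ on $\p\W$. Then $\ell_\W$ and $\kappa_\W$ are continuous. Moreover, if $\W_j\to\W$, then $\ell_{\W_j}\to\ell_\W$ and $\kappa_{\W_j}\to\kappa_\W$ locally uniformly.
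\end{thm}

Here $\W_j\to\W$ means that, for large $j$, the domains $\W_j$ contain any given compact subset of $\W$ and lie in any given neighborhood of $\cl\W$.

The word ``generic'' cannot be dropped, and with real analytic boundaries discontinuity can even be stable. Let $\cB$ be the Banach space of real valued power series $r=\sum c_{\alpha\beta}z^\alpha\bar z^\beta$ in $z\in\C^2$ with finite norm $\sum|c_{\alpha\beta}|4^{|\alpha|+|\beta|}$.

\begin{thm}\label{analytic}
Let $r_0=(|z_1|^2-1)^2+|z_2|^2+\frac12\re z_2$. For every $r$ in a neighborhood of $r_0$ in $\cB$, the Lempert function and the Kobayashi metric of
$$
\W_r=\{z\in\C^2:|z|<2,\ r(z)>0\}
$$
are discontinuous.
\end{thm}

Each $\W_r$ is a ball with a strongly pseudoconvex hole. By contrast, both invariants are continuous on a spherical shell (Proposition \ref{ring}), which is an explicit counterexample to the proposed equivalence.

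The closest earlier result in the converse direction is in \cite{NT}: a quasi triangle inequality for the Lempert function forces a bounded $C^1$ domain to be pseudoconvex. The standard examples of discontinuity are pseudoconvex balanced domains with a discontinuous Minkowski function \cite{JP}, and these have irregular boundary. Our results are qualitative, and we obtain no modulus of continuity.

Section 2 contains the definitions and a criterion for continuity in terms of the set where an analytic disc touches the boundary. Section 3 treats ring domains and proves Theorem \ref{analytic}. In Section 4 we verify the criterion for a generic domain, which proves Theorem \ref{generic}.

\section{Background}

Our general reference for invariant functions and metrics is \cite{JP}. Let $\D$ be the unit disc and $\W\subset\C^n$ a domain. For $z,w\in\W$ and $X\in\C^n$, put
\begin{align*}
\ell_\W(z,w)&=\inf\{\alpha\in[0,1):\exists\phi\in\mathcal O(\D,\W),\ \phi(0)=z,\ \phi(\alpha)=w\},\\
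\kappa_\W(z,X)&=\inf\{\alpha>0:\exists\phi\in\mathcal O(\D,\W),\ \phi(0)=z,\ \alpha\phi'(0)=X\}.
\end{align*}

If $\W$ is not pseudoconvex, a limit of discs in $\W$ can pass through a point of $\W$ and also touch $\p\W$. We say that a bounded domain $\W$ with $C^1$ boundary has \emph{thin contact} if, for every holomorphic $\phi:\D\to\cl\W$ with $\phi(0)\in\W$ and every $R<1$, the compact set
\begin{equation}\label{contact}
E=\{t:|t|\le R,\ \phi(t)\in\p\W\}
\end{equation}
has empty interior and connected complement in $\C$. By Lavrentiev's theorem \cite[Chapter II]{Gamelin}, every continuous function on such a compact set is a uniform limit of holomorphic polynomials. This allows us to push a disc off the boundary while keeping prescribed values.

\begin{lemma}\label{push}
Suppose that $\W$ has thin contact. Let $\phi:\D\to\cl\W$ be holomorphic, let $0\le\alpha<R<1$, and assume $\phi(0),\phi(\alpha)\in\W$. Then there is a polynomial map $v:\C\to\C^n$, divisible by $t(t-\alpha)$, such that $\phi+\e v$ maps $\{|t|\le R\}$ into $\W$ for all small $\e>0$.
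\end{lemma}

\begin{proof}
Let $\rho$ be a $C^1$ defining function of $\W$, and let $E$ be as in (\ref{contact}). The polynomial $Q(t)=t(t-\alpha)$ has no zero on $E$. Approximate $-\nabla\rho(\phi)/Q$ on $E$ by a polynomial map $u$ and put $v=Qu$. If the approximation is close enough, then $d\rho_{\phi(t)}(v(t))<0$ on $E$.

Hence there are $\e_0>0$ and a relatively open neighborhood $N$ of $E$ in $\{|t|\le R\}$ such that
$$
d\rho_{\phi(t)+\e v(t)}(v(t))<0,\qquad t\in N,\quad 0\le\e\le\e_0.
$$
Integrating in $\e$ gives $\rho(\phi+\e v)<\rho(\phi)\le0$ on $N$ for $0<\e\le\e_0$. The rest of the closed disc is mapped by $\phi$ into a compact subset of $\W$, so it stays in $\W$ for small $\e$.
\end{proof}

\begin{prop}\label{criterion}
If $\W$ has thin contact, then $\ell_\W$ and $\kappa_\W$ are continuous. If also $\W_j\to\W$, then $\ell_{\W_j}\to\ell_\W$ and $\kappa_{\W_j}\to\kappa_\W$ locally uniformly.
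\end{prop}

\begin{proof}
Since $\W_j=\W$ is allowed, both statements follow once we show that
\begin{equation}\label{limits}
\ell_{\W_j}(z_j,w_j)\to\ell_\W(z,w),\qquad \kappa_{\W_j}(z_j,X_j)\to\kappa_\W(z,X)
\end{equation}
whenever $z_j\to z\in\W$, $w_j\to w\in\W$ and $X_j\to X$. If $z=w$, respectively $X=0$, then affine discs in a fixed ball about $z$ show that the limit is $0$. We exclude these cases.

Take $\phi\in\mathcal O(\D,\W)$ with $\phi(0)=z$ and $\phi(\alpha)=w$, and let $\alpha<R<1$. The disc $\phi(Rt)$ has relatively compact image in $\W$. By adding affine maps that tend to $0$, we obtain, for large $j$, discs in $\W_j$ which send $0$ to $z_j$ and $\alpha/R$ to $w_j$. Thus $\limsup\ell_{\W_j}(z_j,w_j)\le\ell_\W(z,w)$.

Now let $\alpha=\liminf\ell_{\W_j}(z_j,w_j)$. We must show that $\ell_\W(z,w)\le\alpha$, and we may assume $\alpha<1$. Along a subsequence there are $\phi_j\in\mathcal O(\D,\W_j)$ with $\phi_j(0)=z_j$, $\phi_j(\alpha_j)=w_j$ and $\alpha_j\to\alpha$. Montel's theorem gives a limit $\phi:\D\to\cl\W$ with $\phi(0)=z$ and $\phi(\alpha)=w$. For $\alpha<R<1$, Lemma \ref{push} yields the disc $(\phi+\e v)(Rt)$ in $\W$, which shows that $\ell_\W(z,w)\le\alpha/R$. Let $R\to1$.

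The same two steps prove the second limit in (\ref{limits}). In the first step the affine map corrects the value and the derivative at $0$. In the second we apply Lemma \ref{push} with $v$ divisible by $t^2$.
\end{proof}

\section{Continuity and discontinuity on ring domains}

We first consider holes that are polynomially convex.

\begin{prop}\label{ring}
Let $G\subset\C^n$, $n\ge2$, be a bounded pseudoconvex domain with $C^1$ boundary. Let $K\subset G$ be the closure of a nonempty open set with $C^1$ boundary, such that $\W=G\setminus K$ is connected. Suppose that $K$ is polynomially convex and that $\p K$ contains no nonconstant analytic disc. Then $\W$ is not pseudoconvex, but $\ell_\W$ and $\kappa_\W$ are continuous.
\end{prop}

\begin{proof}
The first assertion follows from Hartogs' extension theorem. For the second we check that $\W$ has thin contact. Let $\phi:\D\to\cl\W$ be holomorphic with $\phi(0)\in\W$.

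Suppose that $\phi(t_0)\in\p G$, and let $\nu$ be the inner normal at this point. For small $\e>0$, the map $\phi+\e\nu$ sends a fixed disc about $t_0$ into $G$. Since $G$ is taut \cite{KR}, the limit $\phi$ sends that disc into $\p G$. So $\phi^{-1}(\p G)$ is open and closed in $\D$, and hence empty.

Therefore $E=\{|t|\le R\}\cap\phi^{-1}(K)$. An interior point of $E$ would give a nonconstant disc in $\p K$. If $V$ were a bounded component of $\C\setminus E$, then $\phi(\p V)\subset K$. Polynomial convexity would give $\phi(V)\subset K$, that is $V\subset E$, which is absurd. Now apply Proposition \ref{criterion}.
\end{proof}

In particular, both invariants are continuous on the shell $\{1<|z|<2\}$.

For the rest of this section we work with the domains of Theorem \ref{analytic}. We have
$$
r_0=(|z_1|^2-1)^2+|z_2+\tfrac14|^2-\tfrac1{16}.
$$
So $\{r_0\le0\}$ is a compact tube about a circle, contained in $\{|z|^2\le3/2\}$. The function $r_0$ is strictly plurisubharmonic near the tube, and $dr_0\ne0$ on its boundary. Hence, for $r$ near $r_0$, the set $\W_r$ is a domain with real analytic boundary, obtained from the ball by removing the closure of a strongly pseudoconvex domain.

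The $z_1$-axis touches the tube along the circle $|z_1|=1$. Domains touched by a complex line along circles occur in Barrett's work on the Bergman projection \cite{Barrett}. We show first that such a tangent disc persists under analytic perturbation. As in the theory of stationary discs \cite{Lempert}, we treat the slope of the complex tangent as an additional unknown. We write $r_{z_j}=\p r/\p z_j$ and $e_2=(0,1)$.

\begin{lemma}\label{tangent}
For $r$ near $r_0$ in $\cB$ there are holomorphic functions $x,y,g$ on $\{|t|<3\}$, with $x(0)=0$, such that $\phi=(x,y)$ has the following properties.
\begin{enumerate}
\item[(a)] As $r\to r_0$, we have $\phi\to(t,0)$ and $g\to0$ uniformly.
\item[(b)] $r\circ\phi=0$ on $|t|=1$, and $r\circ\phi>0$ on the rest of $\{|t|\le2\}$.
\item[(c)] The function $\mu=e^g/r_{z_2}(\phi)$ is positive on $|t|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cA$ be the Banach algebra of functions $f=\sum_{j\in\Z}f_jt^j$ on the unit circle with $\|f\|=\sum|f_j|3^{|j|}<\infty$. Complex conjugation is an isometry of $\cA$. Let $\cA_\R$ consist of the real valued elements and $\cA^+$ of those with $f_j=0$ for $j<0$. Put $\cA^+_0=\{f\in\cA^+:f_0\in\R\}$. Elements of $\cA^+$ extend holomorphically to $|t|<3$, with modulus at most $\|f\|$. The map $\re:\cA_0^+\to\cA_\R$ is an isomorphism, and $p\mapsto\im(tp)$ is an isomorphism of $\cA^+$ onto the elements of $\cA_\R$ with mean zero.

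For $(u,y,p,s)\in\cA^+_0\times\cA^+_0\times\cA^+\times\R$, put $x=t(1+u)$ and $\phi=(x,y)$. Consider on the unit circle the equations
\begin{equation}\label{system}
r(\phi)=0,\qquad t\big(r_{z_1}(\phi)+p\,r_{z_2}(\phi)\big)-is=0.
\end{equation}
The series for $r(\phi)$ and $r_{z_j}(\phi)$ converge in $\cA$ when $\|x\|,\|y\|<4$, and $\|t\|=3$. So the left sides of (\ref{system}) define a smooth map of $(r,u,y,p,s)$ into $\cA_\R\times\cA$ near $(r_0,0,0,0,0)$. It vanishes at that point, and its derivative there in $(u,y,p,s)$ is
$$
(u,y,p,s)\longmapsto\big(\tfrac12\re y,\ 4\re u+\tfrac14tp-is\big).
$$
This is an isomorphism. Indeed, the first component determines $y$, the imaginary part of the second determines $p$ and $s$, and its real part then determines $u$. By the implicit function theorem, (\ref{system}) has a solution which tends to $0$ as $r\to r_0$.

Since $r_{z_2}(\phi)\to1/4$ in $\cA$, the function $\log(4r_{z_2}(\phi))$ belongs to $\cA$ and tends to $0$. Choose $g\in\cA^+$ with the same imaginary part on the circle and with $\re g(0)=0$. This gives (a) and (c).

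Differentiating the first equation of (\ref{system}) along the circle, we get
$$
\im\big(t\,r_{z_1}(\phi)x'+t\,r_{z_2}(\phi)y'\big)=0.
$$
Substitute the second equation and multiply by $\mu$. The result is
$$
\im\big(te^g(y'-px')\big)+s\,\mu\re x'=0,\qquad |t|=1.
$$
The first term has mean zero, and $\mu\re x'>0$. Hence $s=0$. The holomorphic function $te^g(y'-px')$ is then real on the circle and zero at the origin, so $y'=px'$. It follows that, on the circle,
$$
\frac{\p}{\p t}(r\circ\phi)=\big(r_{z_1}(\phi)+p\,r_{z_2}(\phi)\big)x'=0.
$$
Thus $r\circ\phi$ vanishes on the circle together with its gradient. On $|t|\le2$ it is $C^2$-close to $(|t|^2-1)^2$. So its second radial derivative is positive on a fixed neighborhood of the circle, and $r\circ\phi$ itself is positive outside that neighborhood. This proves (b).
\end{proof}

Put $a=\phi(0)$, $b=\phi(1/2)$ and $X=\phi'(0)$. These depend on $r$, and $a,b\in\W_r$ by (b). We next show that the circle of contact blocks every nearly extremal disc through $a$.

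\begin{prop}\label{gap}
There is $\gamma>0$ such that, for all $r$ near $r_0$,
$$
\kappa_{\W_r}(a,X)\ge\tfrac12+\gamma,\qquad \ell_{\W_r}(a,b)\ge\tfrac14+\gamma.
$$
\end{prop}

\begin{proof}
Suppose not. Then there are $r_j\to r_0$, with corresponding $\phi_j=(x_j,y_j)$, $g_j$, $\mu_j$, $a_j$, $b_j$, $X_j$, and discs $\psi_j\in\mathcal O(\D,\W_{r_j})$ with $\psi_j(0)=a_j$, such that either
$$
\alpha_j\psi_j'(0)=X_j,\quad \alpha_j\to\alpha\le\tfrac12,
\qquad\text{or}\qquad
\psi_j(\alpha_j)=b_j,\quad\alpha_j\to\alpha\le\tfrac14,
$$
where $\alpha_j>0$. We may assume that $\psi_j\to\psi=(\psi^1,\psi^2)$ locally uniformly. Then $|\psi|\le2$ and $\psi(0)=0$, and either $\alpha\psi'(0)=(1,0)$ or $\psi(\alpha)=(1/2,0)$. In both cases the Schwarz lemma gives $\psi^1(t)=2t$. So $|\psi^2|^2\le4-4|t|^2$, and $\psi^2=0$ by the maximum principle.

For large $j$, the first component $\psi_j^1$ is injective on $|t|<9/10$, and the image of this disc contains $\{|t|\le3/2\}$. Hence $\tau_j=(\psi_j^1)^{-1}\circ x_j$ is holomorphic near $\cl\D$, and $\tau_j(0)=0$. We can write
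$$
\psi_j\circ\tau_j=\phi_j+h_je_2,
$$
where $h_j(0)=0$ and $h_j\to0$ uniformly on $\cl\D$.

On the unit circle $r_j(\phi_j)=0$, so Taylor's formula gives
$$
0<r_j(\phi_j+h_je_2)\le2\re\big((r_j)_{z_2}(\phi_j)\,h_j\big)+C|h_j|^2.
$$
Put $w_j=e^{g_j}h_j$. Since $g_j\to0$ and $\mu_j\to4$, Lemma \ref{tangent}(c) yields $\re w_j+C'|w_j|^2>0$ on the circle, with $C'$ independent of $j$. For large $j$ the function $w_j/(1+C'w_j)$ is holomorphic near $\cl\D$, and
$$
\re\frac{w_j}{1+C'w_j}=\frac{\re w_j+C'|w_j|^2}{|1+C'w_j|^2}>0,\qquad|t|=1.
$$
But this function vanishes at $0$, which contradicts the mean value property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
We bound the invariants from above at nearby points by means of discs that just miss the hole, as is done with complex lines in \cite{FL}. Choose $1<R<2$ with $1/R<1/2+\gamma$. For $r$ near $r_0$, the set $\phi(\{|t|\le R\})$ is compact in $\{|z|<2\}$, and $\re r_{z_2}>0$ near it. Hence, for all small $\e>0$,
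$$
r(\phi+\e e_2)>r(\phi)\ge0\quad\text{on }|t|\le R,
$$
and $\phi+\e e_2$ maps $\{|t|\le R\}$ into $\W_r$. Therefore
$$
\kappa_{\W_r}(a+\e e_2,X)\le\frac1R<\frac12+\gamma,\qquad
\ell_{\W_r}(a+\e e_2,b+\e e_2)\le\frac1{2R}<\frac14+\gamma.
$$
Let $\e\to0$ and compare with Proposition \ref{gap}.
\end{proof}

\begin{remark}
Real analytic examples exist in every dimension $n\ge3$ as well. Write $z''=(z_3,\dots,z_n)$ and put $r=r_0+|z''|^4-\frac14|z''|^2$. Then $0$ is a regular value of $r$, and $\{r\le0\}$ is compact in $\{|z|<2\}$. Since $r\le r_0$ for small $z''$, the last two proofs apply to $\{|z|<2,\ r>0\}$ with $\phi(t)=(t,0,\dots,0)$ and $g=0$.
\end{remark}

\section{Continuity on a generic domain}

The discontinuity in Section 3 came from a disc that touches the boundary along a curve. We now show that a generic smooth boundary admits no such disc. The argument compares the size of a family of analytic functions with that of a family of smooth functions, in the manner of the entropy estimates of Kolmogorov and Vitushkin \cite{KT}. Up to an error that is a fixed power of $\e$, there are only $\exp(C\log^2(1/\e))$ bounded analytic discs. Contact along a continuum imposes about $1/\e$ independent conditions on the boundary.

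For an integer $m\ge1$, let $\mathcal N_m$ be the set of $\rho\in C^k(\C^n,\R)$ for which there exist a holomorphic $\phi:\D\to\C^n$ with $|\phi|\le m$, a compact connected set $\Gamma\subset\{|t|\le1/2\}$, and $c\in\R$, such that
\begin{equation}\label{bad}
\rho\circ\phi\le c\ \text{ on }\D,\qquad\rho\circ\phi=c\ \text{ on }\Gamma,\qquad\diam\phi(\Gamma)\ge\frac1m.
\end{equation}

\begin{lemma}\label{closed}
The set $\mathcal N_m$ is closed.
\end{lemma}

\begin{proof}
Let $\rho_j\to\rho$, where $\rho_j\in\mathcal N_m$ has data $\phi_j,\Gamma_j,c_j$. The numbers $c_j$ are bounded. After passing to a subsequence, we have $c_j\to c$, $\phi_j\to\phi$ locally uniformly, and $\Gamma_j\to\Gamma$ in the Hausdorff metric. The set $\Gamma$ is compact and connected, and (\ref{bad}) passes to the limit.
\end{proof}

\begin{lemma}\label{nowhere}
The set $\mathcal N_m$ has empty interior.
\end{lemma}

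\begin{proof}
Fix $\rho\in C^k(\C^n,\R)$ and an integer $l$ with $1\le l\le k$. It suffices to find a smooth function, with uniformly small derivatives of order at most $l$, whose sum with $\rho$ is not in $\mathcal N_m$. Let $\e>0$ be small. The constants $C$ and $L$ below may depend on $\rho,l,m,n$, but not on $\e$.

\emph{The perturbations.} Let $P$ be the set of points of the lattice $\e\Z^{2n}$ in the ball $\{|z|\le m+1\}$, so that $\#P\le C\e^{-2n}$. Fix a smooth function $\chi$ with $\chi=1$ on $|z|\le2n$ and $\chi=0$ on $|z|\ge3n$. For $a=(a_p)\in[0,1]^P$, put
$$
\rho_a(z)=\rho(z)+\e^{l+1}\sum_{p\in P}a_p\,\chi\Big(\frac{z-p}{\e}\Big).
$$
The supports have bounded overlap, so the derivatives of $\rho_a-\rho$ of order at most $l$ are bounded by $C\e$. In particular, on $\{|z|\le m+1\}$ all the $\rho_a$ are bounded by $L$ and have Lipschitz constant at most $L$. We shall cover the set $\{a:\rho_a\in\mathcal N_m\}$ by finitely many sets of total Lebesgue measure less than $1$.

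\emph{A finite family of discs.} Let $\eta=\e^{l+2n+2}$. If $\phi:\D\to\C^n$ is holomorphic and $|\phi|\le m$, then its Taylor coefficients have norm at most $m$. Truncate the series at the least degree $d$ with $m2^{-d}\le\eta/2$, and replace each coefficient by a point of a fixed $\eta/4$-net of the ball of radius $m$. This changes $\phi$ by at most $\eta$ on $|t|\le1/2$. We obtain a family $\mathcal F$ of polynomial maps which approximates every such $\phi$ within $\eta$ on $|t|\le1/2$, and
\begin{equation}\label{entropy}
\#\mathcal F\le(C/\eta)^{2n(d+1)}\le\exp\big(C\log^2(1/\e)\big).
\end{equation}
For $\psi\in\mathcal F$ and $p\in P$, put
$$
S(\psi,p)=\psi(\{|t|\le1/2\})\cap\{z:|z-p|\le2n\e\}.
$$
This compact set does not depend on $a$.

\emph{Conditions imposed by contact.} Let $q=\lfloor1/(8nm\e)\rfloor$. Suppose that $\rho_a\in\mathcal N_m$, with data $\phi,\Gamma,c$. Choose $\psi\in\mathcal F$ within $\eta$ of $\phi$, and $c'\in\eta\Z$ within $\eta$ of $c$. Then $|c'|\le L+1$.

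By (\ref{bad}) and the connectedness of $\Gamma$, there is $t_0\in\Gamma$ such that $|\phi-\phi(t_0)|$ takes every value of $[0,1/m]$ on $\Gamma$. For $1\le i\le q$, choose $t_i\in\Gamma$ with $|\phi(t_i)-\phi(t_0)|=8n\e i$, and choose $p_i\in P$ with $|p_i-\phi(t_i)|\le n\e$. Since $\eta\le n\e$, we have $\psi(t_i)\in S(\psi,p_i)$. Thus
\begin{equation}\label{separated}
S(\psi,p_i)\ne\emptyset,\qquad|p_i-p_j|\ge6n\e\quad(i\ne j).
\end{equation}
Moreover, (\ref{bad}) gives $\rho_a\circ\psi\le c+L\eta$ on $|t|\le1/2$, and $\rho_a(\psi(t_i))\ge c-L\eta$. Hence
\begin{equation}\label{event}
\Big|\max_{S(\psi,p_i)}\rho_a-c'\Big|\le(L+1)\eta,\qquad i=1,\dots,q.
\end{equation}

\emph{The measure estimate.} Now fix any $\psi$, $c'$ and $p_1,\dots,p_q$ satisfying (\ref{separated}). On $S(\psi,p_i)$ the bump centered at $p_i$ equals $1$, and the bumps centered at $p_j$, $j\ne i$, vanish. Therefore
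$$
\max_{S(\psi,p_i)}\rho_a=\e^{l+1}a_{p_i}+M_i,
$$
where $M_i$ depends only on the coordinates $a_p$ with $p\notin\{p_1,\dots,p_q\}$. Once those coordinates are fixed, (\ref{event}) confines each $a_{p_i}$ to an interval of length
$$
2(L+1)\eta\,\e^{-l-1}=2(L+1)\e^{2n+1}.
$$
By Fubini's theorem, the set of $a$ satisfying (\ref{event}) has measure at most $(C\e^{2n+1})^q$.

There are at most $(C\e^{-2n})^q$ choices of $p_1,\dots,p_q$, and at most $C/\eta$ choices of $c'$. Together with (\ref{entropy}), this bounds the total measure by
$$
\exp\big(C\log^2(1/\e)\big)\,(C\e)^q.
$$
Since $q$ is comparable to $1/\e$, the bound tends to $0$ with $\e$. So for every small $\e$ there is an $a$ with $\rho_a\notin\mathcal N_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\mathcal R$ be the complement of $\bigcup_m\mathcal N_m$. By Lemma \ref{closed}, Lemma \ref{nowhere} and Baire's theorem, it is a dense $G_\delta$ set.

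Let $\rho$, $c$ and $\W$ be as in the theorem. Since $d\rho\ne0$ on $\p\W$, the function $\rho-c$ is a defining function of $\W$ near $\cl\W$. Let $\phi:\D\to\cl\W$ be holomorphic with $\phi(0)\in\W$, and let $E$ be as in (\ref{contact}). We claim that $E$ is totally disconnected.

Otherwise $E$ has a component with more than one point. Take $t_0$ in this component and $0<s<1-|t_0|$. A continuum with more than one point contains arbitrarily small such continua through each of its points. So there is a compact connected set $\Gamma\subset E\cap\{|t-t_0|\le s/2\}$ with more than one point. The map $\phi$ meets both $\W$ and $\p\W$, so it is not constant, and by the identity theorem it is not constant on $\Gamma$. Also $\rho\circ\phi\le c$, with equality on $\Gamma$. The disc $t\mapsto\phi(t_0+st)$ now shows that $\rho\in\mathcal N_m$ for large $m$, a contradiction.

A totally disconnected compact subset of the plane has empty interior and connected complement. Hence $\W$ has thin contact, and Proposition \ref{criterion} completes the proof.
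\end{proof}

\begin{remark}
Discontinuity is also absent from generic families with finitely many parameters. Apply Lemmas \ref{closed} and \ref{nowhere} in $\C^n\times\C^d$. If $\rho$ belongs to the resulting set $\mathcal R$, then every slice $\rho(\cdot,\lambda)$ belongs to the set $\mathcal R$ for $\C^n$, because a disc in a slice is a disc in $\C^n\times\C^d$.
\end{remark}

\begin{remark}
Nikolov and Pflug \cite{NP} showed that the Kobayashi metric is the derivative of the Lempert function at any point where the metric is continuous and positive in all nonzero directions. Hence, for the domains of Theorem \ref{generic} and Proposition \ref{ring},
$$
\kappa_\W(z,X)=\lim_{t\to0}\frac{\ell_\W(z,z+tX)}{|t|},\qquad z\in\W,\ X\in\C^n.
$$
\end{remark}

\end{document}
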